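\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[parfill]{parskip}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cc}{\mathcal C}
\newcommand{\ca}{\mathcal A}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\wg}{WG}
\DeclareMathOperator{\tg}{TG}
\DeclareMathOperator{\Sph}{Sph}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Coloring curves takes exponentially many colors}
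\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the chromatic number of the curve graph of a closed surface grows exponentially with the genus $g$.
The best previous bounds, due to Gaster, Greene, and Vlamis, were $\Omega(g\log g)$ and $g\cdot 4^g$.
We replace them by $1.0015^g$ and $O(4^g)$.
We also show that the arc graph of the $n$-holed sphere has chromatic number $n^{3-o(1)}$, and that the chromatic number of the sphere graph of a doubled handlebody is exponential in the rank.
All of the lower bounds hold for the fractional chromatic number.
\end{abstract}

\maketitle

\section{Introduction}

The curve graph $\cc(S)$ of a compact orientable surface $S$ has a vertex for each isotopy class of essential simple closed curve, and an edge for each pair of distinct classes that can be realized disjointly.
A proper coloring of $\cc(S)$ sorts the curves into families whose members cross one another.
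We study the least possible number of families, the chromatic number $\chi(\cc(S))$, when $S=S_g$ is closed of genus $g\ge2$.

Bestvina, Bromberg, and Fujiwara proved that this number is finite in their work on the asymptotic dimension of mapping class groups \cite[Lemma 5.6]{BBF}.
Their coloring uses doubly exponentially many colors, whereas the largest clique in $\cc(S_g)$ has only $3g-3$ vertices.
Gaster, Greene, and Vlamis narrowed the gap from both sides, and they also treated the arc graph $\ca(\Sigma_n)$ of the $n$-holed sphere \cite[Theorems 1.5 and 1.7]{GGV}:
\begin{equation}\label{eq: old}
\Omega(g\log g)=\chi(\cc(S_g))\le g\cdot4^g,
\qquad
\Omega(n\log n)=\chi(\ca(\Sigma_n))=O(n^3).
\end{equation}
To our knowledge, none of these four bounds has been improved since; see \cite[\S1]{BFGLS} for a recent account.
The first problem posed in \cite[\S10]{GGV} asks for better estimates, and it records the belief that both chromatic numbers lie closer to the lower bounds.
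We show that the opposite is true: the first is exponential, and the second is cubic up to logarithmic factors.

Part of the motivation in \cite{GGV} was that a subquadratic bound on $\chi(\cc(S_g))$ would have improved the known bound on the size of a set of curves that pairwise meet at most once.
That size is now known to be quadratic in $g$, by work of Aougab and Gaster \cite{AG} following Greene \cite{Gre}.
Thus the two problems have very different answers.

\subsection{Prelude.}
Here is an informal sketch of why polynomially many colors cannot suffice.
The proofs do not rely on it.

Take $m$ layers of $N$ vertices each, join consecutive layers by complete bipartite graphs, and thicken the result to a surface.
A word $x\in\{1,\dots,N\}^m$ selects one vertex from each layer, and so it describes an arc.
Two such arcs are forced to cross only if they merge, travel together for a while, and then separate in the opposite vertical order.
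Doubling the surface turns the arcs into $N^m$ curves in genus about $mN^2$.

Suppose that $A$ is a set of words whose arcs cross pairwise.
Any two of them share a vertex, so some vertex lies on at least $|A|/m$ of them.
Say it is in an interior layer $i$.
Keep these words, and among them keep those with the most popular value of $x_{i-1}-x_{i+1}$.
The survivors preserve their vertical order as they pass through layer $i$, so the three letters $x_{i-1},x_i,x_{i+1}$ now behave like one.
We have shortened the words by two letters at the cost of a factor of $2Nm$.
Iterating, as in the proof of the Erd\H{o}s--Rado sunflower lemma \cite{ER}, gives roughly $|A|\le(2Nm)^{m/2}$.
With $N=4m$, this points to a lower bound of the form $\exp(\Omega(g^{1/3}))$.

To reach $\exp(\Omega(g))$, we must hold $N$ fixed, so we cannot afford to search among $m$ layers for a popular vertex.
Instead, we replace the pigeonhole principle by an inequality between positive semidefinite matrices, and we process the layers in order.
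The factor $m$ per step then drops to $4$.

\subsection{Statement of results.}
Let $\chi_f$ denote the fractional chromatic number.
Our main result is the following.

\begin{Thm}\label{thm: main}
For every $g\ge2$,
\[
\chi(\cc(S_g))\ \ge\ \chi_f(\cc(S_g))\ \ge\ 1.3^{\,g/169}\ >\ 1.0015^{\,g}.
\]
For all sufficiently large $g$, we have $\chi(\cc(S_g))\le2\cdot4^g$.
In particular, $\log\chi(\cc(S_g))=\Theta(g)$.
\end{Thm}

In \S\ref{sec: graphs}, we define two families of finite graphs, the \emph{word graphs} and the \emph{triple graphs}, and bound their fractional chromatic numbers from below.
The bound for word graphs is the heart of the paper.
It uses Lov\'asz's semidefinite bound on independent sets \cite{Lov}; the work lies in constructing a suitable matrix.

In \S\ref{sec: closed}, we embed a word graph in $\cc(S_g)$ and prove Theorem \ref{thm: main}.
The passage from arcs to curves by doubling is the one used in \cite[\S7]{GGV}.
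The upper bound builds on the coloring from \cite[\S5]{GGV}, which gives each mod $2$ homology class its own palette.
We save a factor of order $g$ by letting many classes share a palette.

In \S\ref{sec: planar}, we embed a triple graph in $\ca(\Sigma_n)$ and obtain:

\begin{Thm}\label{thm: arcs}
$\chi_f(\ca(\Sigma_n))=\Omega(n^3/\log^2n)$.
Together with \eqref{eq: old}, this gives $\chi(\ca(\Sigma_n))=n^{3-o(1)}$.
\end{Thm}

The arcs that we use are graphs of functions.
Pach and Tomon studied disjointness graphs of such curves in the plane and found sharp polynomial bounds on their chromatic numbers in terms of their clique numbers \cite{PT}.
Our parameter is different: it is the number of holes available to keep the arcs from being isotoped apart.

In \S\ref{sec: spheres}, we turn to the sphere graph $\Sph(M_r)$ of the connected sum $M_r$ of $r$ copies of $S^1\times S^2$.
Bering, Haffner, Ortiz, and Sanchez bounded its chromatic number below by $\Omega(r\log r)$ and above by $O(2^{9r2^r})$ \cite{BHOS}.
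Our construction, together with a recent theorem of Bering, Ford, Ghai, Lyon, and Shah \cite{BFGLS}, gives:

\begin{Thm}\label{thm: spheres}
For every $r\ge2$, we have $1.3^{\,r/169}\le\chi_f(\Sph(M_r))\le\chi(\Sph(M_r))\le\frac32\,r\cdot2^r$.
\end{Thm}

We do not determine the base of the exponential in Theorem \ref{thm: main}.
This and other remaining questions appear in \S\ref{sec: problems}.

\subsection{Conventions and Notation.}
We write $[N]=\{1,\dots,N\}$.
The vertices of $\ca(S)$ are the essential properly embedded arcs, up to isotopies that may slide endpoints along the boundary.
The vertices of $\Sph(M_r)$ are the embedded spheres that do not bound balls, up to isotopy.
In both graphs, edges record disjointness.
The subgraphs of $\cc(S)$ induced on separating and nonseparating curves are $\cs(S)$ and $\cn(S)$.
An \emph{embedding} of graphs is an injective homomorphism.

For an infinite graph, $\chi_f$ means the supremum of its values on finite subgraphs.
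We use three standard facts \cite[Ch.~7]{GR}.
First, $\chi_f\le\chi$.
Second, a homomorphism $G\to H$ gives $\chi_f(G)\le\chi_f(H)$.
Third, if the vertices of a finite graph $G$ carry nonnegative weights of total $W$, and each independent set has weight at most $M$, then $\chi_f(G)\ge W/M$.

For real symmetric matrices, $P\succeq Q$ means that $P-Q$ is positive semidefinite.
The entrywise product is $P\circ Q$, and the all-ones matrix is $J$.

\section{Word graphs and triple graphs}\label{sec: graphs}

This section involves no topology.
Its two parts are independent, and only the first is needed for Theorem \ref{thm: main}.

\subsection{Word graphs.}
Fix integers $N\ge2$ and $m\ge1$.
A \emph{conflict} between words $x,y\in[N]^m$ is a pair of positions $(p,q)$ with $q\ge p+2$ such that
\[
x_l=y_l\ \text{ for all } p<l<q,
\qquad\text{and}\qquad
(x_p-y_p)(x_q-y_q)<0.
\]
The \emph{word graph} $\wg(N,m)$ has vertex set $[N]^m$, and two distinct words are adjacent if there is no conflict between them.
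Set
\[
\lambda=2N-1\qquad\text{and}\qquad\rho=2\sqrt\lambda.
\]

\begin{Thm}\label{thm: word}
An independent set in $\wg(N,m)$ has at most $2\rho^{m-1}$ elements.
In particular, $\chi_f(\wg(13,m))\ge5\cdot1.3^m$.
\end{Thm}

The \emph{matrix of an equivalence relation} has entry $1$ at equivalent pairs and $0$ elsewhere.
The following fact is well known in quantum information theory as the pinching inequality \cite{Hay}.

\begin{Lem}\label{lem: pinch}
Let $D$ be the matrix of an equivalence relation with at most $\ell$ classes on a finite set, and let $P\succeq0$ be indexed by the same set.
Then $D\circ P\succeq0$ and $\ell\,D\circ P\succeq P$.
\end{Lem}

\begin{proof}
Write a vector $f$ as the sum of its restrictions $f_c$ to the classes, and let $\|f\|=(f^TPf)^{1/2}$, which is a seminorm.
Then $f^T(D\circ P)f=\sum_c\|f_c\|^2\ge0$, and
$\|f\|^2\le(\sum_c\|f_c\|)^2\le\ell\sum_c\|f_c\|^2$.
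\end{proof}

In particular, entrywise multiplication by $D$ preserves the order $\succeq$.
We apply the lemma to the following matrices of equivalence relations on $[N]^m$:
\begin{itemize}
\item for $1\le i<j\le m+1$, the matrix $E_{[i,j)}$ of the relation ``$x_l=y_l$ for all $i\le l<j$'';
\item for $1\le i<j\le m$, the matrix $D_{ij}$ of the relation ``$x_i-x_j=y_i-y_j$''.
\end{itemize}
We abbreviate $E_i=E_{[i,i+1)}$.
The relation defining $D_{ij}$ has $\lambda$ classes, and
\begin{equation}\label{eq: merge}
E_i\circ D_{ij}=E_i\circ E_j.
\end{equation}

We seek a matrix that dominates $J$, vanishes on conflicting pairs, and has small diagonal.
We build it one position at a time, from right to left.
Properties (c) and (d) below control the part of the matrix that must be repaired when the next position is added.

\begin{Prop}\label{prop: matrices}
There exist real symmetric matrices $B_1,\dots,B_{m+1}$ indexed by $[N]^m$, with $B_{m+1}=J$, and numbers $w_{ij}\ge0$ for $1\le i<j\le m+1$, such that the following hold for each $i\in[m]$:
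\begin{enumerate}
\item[(a)] $B_i\succeq J$;
\item[(b)] $B_i(x,y)=0$ whenever $x$ and $y$ have a conflict $(p,q)$ with $p\ge i$;
\item[(c)] $\displaystyle E_i\circ B_i\ \preceq\ \sum_{j=i+1}^{m+1}w_{ij}\,E_{[i,j)}\circ B_j$;
\item[(d)] $\displaystyle\sum_{j=i+1}^{m+1}w_{ij}\,\rho^{m+1-j}\le2\rho^{m-i}$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use downward induction on $i$.
For $i=m$, take $B_m=J$ and $w_{m,m+1}=1$.
Property (b) is vacuous, and the others are immediate.
Now let $i<m$, and define
\begin{equation}\label{eq: recursion}
\begin{split}
B_i={}&B_{i+1}-E_{i+1}\circ B_{i+1}\\
&+\lambda\sum_{j=i+2}^{m}w_{i+1,j}\,D_{ij}\circ E_{[i+1,j)}\circ B_j
\;+\;w_{i+1,m+1}\,E_{[i+1,m+1)}.
\end{split}
\end{equation}

\emph{Property (a).}
Each matrix $E_{[i+1,j)}\circ B_j$ is positive semidefinite, by (a) for $j$ and Lemma \ref{lem: pinch}.
Applying the lemma again with $D=D_{ij}$, and recalling that $B_{m+1}=J$, we find that the second line of \eqref{eq: recursion} dominates
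\[
\sum_{j=i+2}^{m+1}w_{i+1,j}\,E_{[i+1,j)}\circ B_j.
\]
By (c) for $i+1$, this sum dominates $E_{i+1}\circ B_{i+1}$.
Hence $B_i\succeq B_{i+1}\succeq J$.

\emph{Property (b).}
Let $(p,q)$ be a conflict between $x$ and $y$ with $p\ge i$.
Note that $x_p\ne y_p$, and that $q$ is the first position after $p$ at which the words differ.

Suppose that $x_{i+1}\ne y_{i+1}$.
Then $p\ne i$, so $B_{i+1}(x,y)=0$ by induction.
Every other term of \eqref{eq: recursion} vanishes at $(x,y)$ because it is supported on pairs that agree at position $i+1$.

Suppose instead that $x_{i+1}=y_{i+1}$.
The first line of \eqref{eq: recursion} cancels at $(x,y)$.
The last term vanishes because the words differ at position $q>i$.
It remains to consider an index $j$ for which $D_{ij}(x,y)=E_{[i+1,j)}(x,y)=1$.
The words agree strictly between $i$ and $j$, so $p=i$ or $p\ge j$.
If $p=i$, then $x_j-y_j=x_i-y_i\ne0$.
This forces $q=j$ and $(x_p-y_p)(x_q-y_q)>0$, a contradiction.
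So $p\ge j$, and $B_j(x,y)=0$ by induction.

\emph{Property (c).}
Multiply \eqref{eq: recursion} entrywise by $E_i$, use \eqref{eq: merge}, and discard the negative semidefinite term $-E_i\circ E_{i+1}\circ B_{i+1}$.
This gives
\[
E_i\circ B_i\ \preceq\ E_i\circ B_{i+1}
+\lambda\sum_{j=i+2}^{m}w_{i+1,j}\,E_{[i,j)}\circ(E_j\circ B_j)
+w_{i+1,m+1}\,E_{[i,m+1)}\circ B_{m+1}.
\]
By (c) for $j$ and Lemma \ref{lem: pinch},
\[
E_{[i,j)}\circ(E_j\circ B_j)\ \preceq\ \sum_{l=j+1}^{m+1}w_{jl}\,E_{[i,l)}\circ B_l.
\]
Therefore (c) holds for $i$ if we define, using the Kronecker delta,
\[
w_{il}=\delta_{l,i+1}+\lambda\sum_{j=i+2}^{l-1}w_{i+1,j}\,w_{jl}+\delta_{l,m+1}\,w_{i+1,m+1}
\qquad(i<l\le m+1).
\]

\emph{Property (d).}
Observe that $2\lambda/\rho=\rho/2\ge1$.
Using (d) first for each $j\ge i+2$ and then for $i+1$, we obtain
\begin{align*}
\sum_{l=i+1}^{m+1}w_{il}\,\rho^{m+1-l}
&\le\rho^{m-i}+\lambda\sum_{j=i+2}^{m}w_{i+1,j}\cdot2\rho^{m-j}+w_{i+1,m+1}\\
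&\le\rho^{m-i}+\frac\rho2\sum_{j=i+2}^{m+1}w_{i+1,j}\,\rho^{m+1-j}
\ \le\ \rho^{m-i}+\frac\rho2\cdot2\rho^{m-i-1}
\ =\ 2\rho^{m-i}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: word}]
Let $b_i$ be the largest diagonal entry of $B_i$, so $b_{m+1}=1$.
Comparing diagonal entries in (c) gives $b_i\le\sum_{j>i}w_{ij}b_j$.
By (d) and downward induction, it follows that $b_i\le2\rho^{m-i}\le\rho^{m+1-i}$ for every $i\in[m]$.

Let $A$ be an independent set with indicator vector $f$.
Any two distinct words in $A$ have a conflict.
By (a) and (b),
\[
|A|^2=f^TJf\le f^TB_1f=\sum_{x\in A}B_1(x,x)\le2\rho^{m-1}|A|.
\]
This proves the first claim.
When $N=13$, we have $\lambda=25$ and $\rho=10$, so $\chi_f(\wg(13,m))\ge13^m/(2\cdot10^{m-1})=5\cdot1.3^m$.
\end{proof}

\begin{Rem}
The exponent of $N$ in Theorem \ref{thm: word} is best possible for odd $m=2l+1$.
Consider the $N^l$ words with $x_{l+1}=1$ and $x_p+x_{m+1-p}=N+1$ for all $p\le l$.
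If $p\le l$ is the last position in the first half at which two of them differ, then $(p,m+1-p)$ is a conflict.
So these words form an independent set.
\end{Rem}

\subsection{Triple graphs.}
Fix $k\ge2$.
A \emph{string} is a finite, possibly empty, sequence $u$ of signs $\pm$, which we identify with $\pm1$.
Its length is $|u|$, and $u{+}$ and $u{-}$ are its two extensions by one sign.
We write $u\dom u'$ if
\[
u=u',\qquad\text{or}\qquad u\text{ begins with }u'{+},\qquad\text{or}\qquad u'\text{ begins with }u{-}.
\]
The vertices of the \emph{triple graph} $\tg(k)$ are the triples $(u,t,v)$, where $t\in[k]$ and $u,v$ are strings of length less than $k$.
Two distinct triples are adjacent if they can be labeled $(u,t,v)$ and $(u',t',v')$ so that $u\dom u'$, $t\ge t'$, and $v\dom v'$.

\begin{Thm}\label{thm: triple}
Let $L=\lceil4\log_2k\rceil$. Then
\[
\chi_f(\tg(k))\ge\frac{k^3}{8L\ln(k+1)+1}.
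\]
\end{Thm}

Give the vertex $(u,t,v)$ weight $2^{-|u|-|v|}$, so that the total weight is $k^3$.
Fix an independent set $A$.
For distinct elements $(u,t,v)$ and $(u',t',v')$ of $A$,
\begin{equation}\label{eq: monotone}
u\dom u'\ \text{ and }\ v\dom v'\quad\Longrightarrow\quad t<t'.
\end{equation}
In particular, an element of $A$ is determined by $u$ and $v$.

Let $\xi$ and $\eta$ be independent, uniformly random strings of length $k$.
Call $(u,t,v)\in A$ \emph{active} if $\xi$ begins with $u$ and $\eta$ begins with $v$.
Let $Z$ be the number of active elements, so that $\bE Z$ is the weight of $A$.
For $i\in[k]$, let $Z_i$ be the number of active elements with $|u|=i-1$.
Then $Z=\sum_iZ_i$ and $Z_i\le k$.

\begin{Lem}\label{lem: squares}
$\bE\sum_iZ_i^2\le L\cdot\bE Z+1$.
\end{Lem}

\begin{proof}
We first show that $\bE\,2^{Z_i}\le k+1$.
Condition on $\xi$, and let $u$ consist of its first $i-1$ signs.
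Call a string $v$ \emph{marked} if $(u,t,v)\in A$ for some $t$, which we then denote $t(v)$.
For a string $z$ of length at most $k$, let $h(z)$ be the number of marked proper prefixes of $z$.
Let $I(z)$ be the set of $t\in[k]$ such that, for every marked $v$, we have $t<t(v)$ if $z$ begins with $v{+}$, and $t>t(v)$ if $z$ begins with $v{-}$.
Put
\[
\Phi(z)=2^{h(z)}\big(|I(z)|+1\big).
\]
Suppose that $|z|<k$.
If $z$ is unmarked, then $\Phi(z{\pm})=\Phi(z)$.
If $z$ is marked, then $t(z)\in I(z)$ by \eqref{eq: monotone}, the sets $I(z{+})$ and $I(z{-})$ partition $I(z)\smallsetminus\{t(z)\}$, and $h(z{\pm})=h(z)+1$.
In both cases, $\Phi(z)$ is the average of $\Phi(z{+})$ and $\Phi(z{-})$.
Hence $\bE\,\Phi(\eta)=\Phi(\emptyset)=k+1$.
Since $Z_i=h(\eta)$, we get $\bE\,2^{Z_i}\le k+1$.

Markov's inequality now gives $\bP(Z_i>L)\le(k+1)2^{-L-1}\le k^{-3}$.
Thus $\bE Z_i^2\le L\cdot\bE Z_i+k^2\cdot k^{-3}$, and we sum over $i\in[k]$.
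\end{proof}

For an active element $e=(u,t,v)$, let $\xi(e)=\xi_{|u|+1}$ and $\eta(e)=\eta_{|v|+1}$.
For $s\in\{0,\dots,k\}$, let $\sigma_s(e)=1$ if $t>s$ and $\sigma_s(e)=-1$ otherwise.
Define
\[
X_s=\sum_{e\text{ active}}\sigma_s(e)\,\xi(e)
\qquad\text{and}\qquad
Y_s=\sum_{e\text{ active}}\sigma_s(e)\,\eta(e).
\]

\begin{Lem}\label{lem: threshold}
$\bE Z\le\bE\max_sX_s+\bE\max_sY_s$.
\end{Lem}

\begin{proof}
Call an active element \emph{positive} if $\xi(e)=\eta(e)=1$ and \emph{negative} if $\xi(e)=\eta(e)=-1$.
Suppose that $(u,t,v)$ is negative and $(u',t',v')$ is positive.
Then $u{-}$ and $u'{+}$ are both prefixes of $\xi$, so $u\dom u'$, and likewise $v\dom v'$.
By \eqref{eq: monotone}, $t<t'$.
So there is an $s$, depending on $\xi$ and $\eta$, such that $\sigma_s=-1$ on all negative elements and $\sigma_s=1$ on all positive ones.
For this $s$, the sum $X_s+Y_s$ is twice the number of elements that are positive or negative.
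Conditional on being active, a given element of $A$ is positive or negative with probability $1/2$.
Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: triple}]
We bound the two maxima by the standard exponential moment method (compare \cite[\S2.5]{BLM}).
Fix $s$ and $\theta>0$.
Grouping the active elements by $|u|$, we can write $X_s=\sum_id_i\xi_i$, where $|d_i|\le Z_i$ and $d_i$ depends only on $\eta$ and $\xi_1,\dots,\xi_{i-1}$.
Average over $\xi_k,\dots,\xi_1$ in turn, using $\cosh y\le e^{y^2/2}$, to get
\[
\bE\exp\Big(\theta X_s-\frac{\theta^2}2\sum_iZ_i^2\Big)
\le\bE\exp\Big(\theta X_s-\frac{\theta^2}2\sum_id_i^2\Big)\le1.
\]
Summing over $s$ and applying Jensen's inequality gives
\[
\theta\,\bE\max_sX_s\le\ln(k+1)+\frac{\theta^2}2\,\bE\sum_iZ_i^2.
\]
With $\theta=1/(2L)$, Lemma \ref{lem: squares} yields
\[
\bE\max_sX_s\le2L\ln(k+1)+\frac14\,\bE Z+\frac1{4L}.
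\]
The same bound holds for $\bE\max_sY_s$, by the symmetry that exchanges $u$ and $v$.
Lemma \ref{lem: threshold} then gives $\bE Z\le8L\ln(k+1)+1/L$.
This bounds the weight of the arbitrary independent set $A$, and the theorem follows.
\end{proof}

\section{Curves on closed surfaces}\label{sec: closed}

This section contains the proof of Theorem \ref{thm: main}.

\subsection{The lower bound.}
We begin by realizing words as arcs.

\begin{Lem}\label{lem: ribbon}
Let $N,m\ge2$ and $g\ge(m-1)N^2+1$.
There exist a compact, connected, orientable surface $F$ with boundary and with first Betti number $g$, properly embedded arcs $\alpha_x\subset F$ for $x\in[N]^m$, and closed curves $\gamma_{i,a}\subset F$ for $i\in[m]$ and $a\in[N]$, such that:
\begin{enumerate}
\item $\alpha_x$ crosses $\gamma_{i,a}$ exactly once if $x_i=a$, and misses it otherwise;
\item if $x$ and $y$ are adjacent in $\wg(N,m)$, then $\alpha_x$ and $\alpha_y$ can be isotoped to be disjoint.
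\end{enumerate}
\end{Lem}

\begin{proof}
For $i\in[m]$ and $a\in[N]$, let $R_{i,a}$ be a copy of the oriented unit square.
We attach two kinds of bands to these squares, always respecting orientations.

For $i<m$ and $a,b\in[N]$, attach a \emph{horizontal} band from the right side of $R_{i,a}$ to the left side of $R_{i+1,b}$.
Along the right side of $R_{i,a}$, the bands occur from bottom to top in increasing order of $b$.
Along the left side of $R_{i+1,b}$, they occur from bottom to top in increasing order of $a$.
In addition, attach a \emph{vertical} band from the top of each square to its bottom.
Let $\gamma_{i,a}$ be the union of a vertical segment in $R_{i,a}$ with the core of its vertical band.

The resulting surface is connected.
It is made of $mN$ squares and $(m-1)N^2+mN$ bands, so its first Betti number is $(m-1)N^2+1$.
To form $F$, raise this number to $g$ by removing small open disks from one vertical band, away from its core.

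The arc $\alpha_x$ starts on the left side of $R_{1,x_1}$ and ends on the right side of $R_{m,x_m}$.
It crosses each square $R_{i,x_i}$ from left to right along a straight segment, and it passes between consecutive squares through the horizontal band that joins them.
Property (1) is clear.

For (2), let $x$ and $y$ be adjacent.
The two arcs share a square in layer $i$ exactly when $x_i=y_i$, and they share a band exactly when they share the squares at both of its ends.
Consider a maximal interval of positions $[p,q]$ on which $x$ and $y$ agree.
The squares $R_{p,x_p},\dots,R_{q,x_q}$ and the horizontal bands between them form a disk $\Delta$, which both arcs cross from left to right.
It suffices to separate the arcs within each such disk.

If $p>1$, the arcs enter $\Delta$ through different bands, and $\alpha_x$ enters above $\alpha_y$ exactly when $x_{p-1}>y_{p-1}$.
If $q<m$, they leave through different bands, and $\alpha_x$ leaves above $\alpha_y$ exactly when $x_{q+1}>y_{q+1}$.
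When both inequalities $p>1$ and $q<m$ hold, the same arc is on top at the two ends, because $(p-1,q+1)$ is not a conflict.
When $p=1$ or $q=m$, that end of $\Delta$ lies in $\partial F$, and we slide the endpoints there so that the same conclusion holds.
In every case the two pairs of endpoints are unlinked in $\partial\Delta$, so the arcs can be made disjoint in $\Delta$.
\end{proof}

\begin{Prop}\label{prop: embed}
If $N,m\ge2$ and $g\ge(m-1)N^2+1$, then there is an embedding $\wg(N,m)\into\cn(S_g)$.
\end{Prop}

\begin{proof}
The double of $F$ along its boundary is a closed orientable surface of Euler characteristic $2-2g$, so it is $S_g$.
The arc $\alpha_x$ doubles to a simple closed curve $c_x$.
Regard the $\gamma_{i,a}$ as lying in one half of the double.
By Lemma \ref{lem: ribbon}(1), the mod $2$ intersection number of $c_x$ with $\gamma_{i,a}$ is $1$ exactly when $x_i=a$.
Hence the curves $c_x$ represent distinct nonzero classes in $H_1(S_g;\bF_2)$, so they are nonseparating and pairwise non-isotopic.
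By Lemma \ref{lem: ribbon}(2), adjacent words give curves with disjoint representatives.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm: main}]
If $2\le g\le169$, then $1.3^{g/169}<2$, and it is enough that $\cc(S_g)$ has an edge.
Otherwise, let $m=\lceil g/169\rceil\ge2$, so that $g\ge(m-1)13^2+1$.
Proposition \ref{prop: embed} and Theorem \ref{thm: word} give
\[
\chi_f(\cc(S_g))\ge\chi_f(\wg(13,m))\ge5\cdot1.3^m>1.3^{g/169}.\qedhere
\]
\end{proof}

\subsection{The upper bound.}
We use two results of Gaster, Greene, and Vlamis.

\begin{Thm}[{\cite[\S5.3 and Theorem 1.3]{GGV}}]\label{thm: GGV}
Let $g\ge2$.
The curves that represent a fixed nonzero class in $H_1(S_g;\bF_2)$ induce a subgraph of $\cc(S_g)$ with chromatic number $g-1$.
Moreover, $\chi(\cs(S_g))=O(g\log g)$.
\end{Thm}

Two homology classes with odd intersection number can share a palette, since their representatives always cross.
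The next lemma groups the classes accordingly, by means of a Hamming code \cite{Ham}.
Such groupings are studied in quantum computation as partitions of Pauli operators into anticommuting sets \cite{Zhao}.

\begin{Lem}\label{lem: hamming}
The space $H=H_1(S_g;\bF_2)$ can be partitioned into at most $2\cdot4^g/(g+1)$ sets, in each of which any two distinct elements have intersection number $1$.
\end{Lem}

\begin{proof}
Over $\bF_2$, the $2g\times2g$ matrix $J+I$ is alternating and is its own inverse.
Nondegenerate alternating forms of a given dimension are all isomorphic, so $H$ has a basis $e_1,\dots,e_{2g}$ with $\langle e_i,e_j\rangle=1$ for all $i\ne j$.

Choose $h$ with $g+1\le2^h\le2g+1$.
Define a linear map $H\to\bF_2^h$ by sending $e_1,\dots,e_{2^h-1}$ to the distinct nonzero vectors and the remaining basis vectors to $0$.
Its kernel $K$ has $4^g/2^h\le4^g/(g+1)$ elements.
Each element of $H$ is uniquely of the form $z$ or $z+e_i$, with $z\in K$ and $1\le i<2^h$.
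Thus, as $z$ ranges over $K$, the sets
\[
\{z+e_i: i<2^h,\ \langle z,e_i\rangle=0\}
\qquad\text{and}\qquad
\{z\}\cup\{z+e_i: i<2^h,\ \langle z,e_i\rangle=1\}
\]
partition $H$.
They have the required property because $\langle z,z+e_i\rangle=\langle z,e_i\rangle$ and, for $i\ne j$,
$\langle z+e_i,z+e_j\rangle=\langle z,e_i\rangle+\langle z,e_j\rangle+1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: main}]
For each nonzero class in $H$, fix a proper coloring of its curves by $[g-1]$, using Theorem \ref{thm: GGV}.
Color a nonseparating curve by the pair consisting of this color and the set from Lemma \ref{lem: hamming} that contains its class.
Consider two distinct curves with the same pair.
If their classes differ, then they have odd intersection number.
If their classes agree, then they are non-adjacent by the choice of colorings.
So this coloring of $\cn(S_g)$ is proper.
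Using new colors for $\cs(S_g)$, we get
\[
\chi(\cc(S_g))\le\frac{2(g-1)}{g+1}\cdot4^g+O(g\log g),
\]
which is at most $2\cdot4^g$ for large $g$.
\end{proof}

\section{Arcs on planar surfaces}\label{sec: planar}

Theorem \ref{thm: arcs} follows from Theorem \ref{thm: triple} once we realize triples as arcs.

\begin{Prop}\label{prop: planar}
If $k\ge2$ and $n\ge3k+1$, then there is an embedding $\tg(k)\into\ca(\Sigma_n)$.
\end{Prop}

\begin{proof}
Collapse the holes to marked points of $\br^2\cup\{\infty\}$.
Arcs then run between marked points, and two arcs are adjacent if they can be drawn with disjoint interiors.
Place marked points at $\infty$ and at $(-i,0)$, $(i,0)$, and $(0,i)$ for each $i\in[k]$.
Place any others outside the strip $[-k,k]\times\br$.

Given a vertex $e=(u,t,v)$, consider the piecewise linear functions $\phi$ on the interval $[-|u|-1,\,|v|+1]$ that vanish at both ends and satisfy
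\[
u_i\,\phi(-i)>0\quad(1\le i\le|u|),
\qquad t<\phi(0)<t+1,
\qquad v_j\,\phi(j)>0\quad(1\le j\le|v|).
\]
The graph of such a function is an arc that joins two different marked points and avoids the rest.
These functions form a convex set, so their graphs determine a single vertex $\alpha_e$ of $\ca(\Sigma_n)$.

The map $e\mapsto\alpha_e$ is injective.
Indeed, the endpoints of $\alpha_e$ determine $|u|$ and $|v|$.
If two distinct triples give the same endpoints, then some marked point lies strictly above one graph and strictly below the other.
The loop formed by the two graphs has winding number $\pm1$ about that point, so the arcs are not isotopic.

Now suppose that $e=(u,t,v)$ and $e'=(u',t',v')$ are distinct, with $u\dom u'$, $t\ge t'$, and $v\dom v'$.
We choose functions $\phi$ for $e$ and $\phi'$ for $e'$ that are linear between consecutive integers.
Let $\phi$ take the value $2$ where it must be positive and $-1$ where it must be negative, except that $\phi(0)=t+2/3$.
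Let $\phi'$ take the values $1$ and $-2$ in the same way, with $\phi'(0)=t'+1/3$.

At a nonzero integer interior to both domains, the prescribed signs agree, so $\phi>\phi'$.
Also $\phi(0)>\phi'(0)$.
At the left end of the common domain, the pair $(\phi,\phi')$ equals $(0,0)$ if $u=u'$, equals $(2,0)$ if $u$ begins with $u'{+}$, and equals $(0,-2)$ if $u'$ begins with $u{-}$.
The right end is similar.
Hence $\phi>\phi'$ throughout the common domain, except at shared endpoints, and $\alpha_e$ is adjacent to $\alpha_{e'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: arcs}]
Apply Proposition \ref{prop: planar} and Theorem \ref{thm: triple} with $k=\lfloor(n-1)/3\rfloor$.
\end{proof}

\section{Spheres in doubled handlebodies}\label{sec: spheres}

The lower bound in Theorem \ref{thm: spheres} comes from the arcs of Lemma \ref{lem: ribbon}.
For the upper bound, we follow the strategy of \cite[\S5.3]{GGV}, with the following result as input.

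\begin{Thm}[{\cite[Proposition 2.1]{BFGLS}}]\label{thm: BFGLS}
For $r\ge2$, the spheres that can be oriented to represent a fixed primitive class in $H_2(M_r;\bz)$ induce a subgraph of $\Sph(M_r)$ with chromatic number $r-1$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm: spheres}]
Take the surface $F$ of Lemma \ref{lem: ribbon} with $g=r$.
Then $F\times[0,1]$ is a handlebody of genus $r$, and its double is $M_r$.
The disks $\alpha_x\times[0,1]$ double to spheres.
Their mod $2$ intersection numbers with the loops $\gamma_{i,a}\times\{1/2\}$ show that these spheres are essential and pairwise non-isotopic.
Disjoint arcs give disjoint spheres, so $\wg(N,m)$ embeds in $\Sph(M_r)$ whenever $N,m\ge 2$ and $r\ge(m-1)N^2+1$.
The lower bound now follows exactly as in Theorem \ref{thm: main}.

For the upper bound, note that a nonseparating sphere meets some loop once, so its integral class is primitive.
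Two disjoint nonseparating spheres with the same mod $2$ class cobound a submanifold, so their integral classes agree up to sign.
By Theorem \ref{thm: BFGLS}, each nonzero mod $2$ class can therefore be colored with $r-1$ colors.
This handles the nonseparating spheres with fewer than $r\cdot2^r$ colors.

Disjoint separating spheres cut $M_r$ into pieces, each a copy of some $M_s$ with open balls removed, where $M_0=S^3$.
Call $s$ the \emph{rank} of the piece.
The group $H_1(M_r;\bF_2)$ is the direct sum of the first homology groups of the pieces.
For each essential separating sphere, choose a side of rank $s\le r/2$ and a nonzero class $z$ in the mod $2$ first homology of that side.
Color the sphere $(s,z)$.
This takes fewer than $(r/2)\cdot2^r$ colors.

Two disjoint, non-isotopic, essential separating spheres cut $M_r$ into three pieces $X,Y,Z$ of positive rank, with $Y$ in the middle.
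Suppose that their chosen sides have the same rank.
The sides cannot be $X$ and $X\cup Y$, nor $Y\cup Z$ and $Z$, since those ranks differ.
They cannot be $Y\cup Z$ and $X\cup Y$, since those ranks sum to more than $r$.
So they are $X$ and $Z$, whose homology groups meet only in $0$.
Hence the two spheres receive different colors.
\end{proof}

\section{Problems for further study}\label{sec: problems}

\begin{Prob}
Does $\chi(\cc(S_g))^{1/g}$ converge, and if so, to what?
By Theorem \ref{thm: main}, its limit points lie between $1.0015$ and $4$.
We chose the construction for the lower bound for its simplicity, and we do not expect its base to be sharp.
Is there a coloring with $O(c^g)$ colors for some $c<4$?
\end{Prob}

\begin{Prob}
Is $\chi(\ca(\Sigma_n))=\Theta(n^3)$, or can a logarithmic factor be saved in the upper bound?
\end{Prob}

\begin{Prob}
Find the least genus $g$ for which $\wg(N,m)$ admits a homomorphism to $\cc(S_g)$.
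Reducing the genus needed per layer in Proposition \ref{prop: embed} would raise the base in Theorem \ref{thm: main}.
\end{Prob}

\begin{thebibliography}{BFGLS26}

\bibitem[AG25]{AG}
T.~Aougab and J.~Gaster.
\newblock From arcs to curves: quadratic growth of 1-systems.
\newblock arXiv:2508.05555, 2025.

\bibitem[BBF15]{BBF}
M.~Bestvina, K.~Bromberg, and K.~Fujiwara.
\newblock Constructing group actions on quasi-trees and applications to mapping class groups.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:1--64, 2015.

\bibitem[BFGLS26]{BFGLS}
E.~A. Bering IV, S.~Ford, A.~Ghai, M.~Lyon, and O.~Shah.
\newblock Coloring graphs of homologous spheres.
\newblock arXiv:2610.12347, 2026.

\bibitem[BHOS24]{BHOS}
E.~A. Bering IV, B.~Haffner, E.~Ortiz, and O.~Sanchez.
\newblock Coloring spheres in 3-manifolds.
\newblock arXiv:2405.10932, 2024.

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
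\newblock {\em Concentration inequalities}.
\newblock Oxford University Press, 2013.

\bibitem[ER60]{ER}
P.~Erd\H{o}s and R.~Rado.
\newblock Intersection theorems for systems of sets.
\newblock {\em J. London Math. Soc.}, 35:85--90, 1960.

\bibitem[GGV16]{GGV}
J.~Gaster, J.~E. Greene, and N.~G. Vlamis.
\newblock Coloring curves on surfaces.
\newblock arXiv:1608.01589, 2016.

\bibitem[GR01]{GR}
C.~Godsil and G.~Royle.
\newblock {\em Algebraic graph theory}.
\newblock Springer-Verlag, New York, 2001.

\bibitem[Gre18]{Gre}
J.~E. Greene.
\newblock On curves intersecting at most once, II.
\newblock arXiv:1811.01413, 2018.

\bibitem[Ham50]{Ham}
R.~W. Hamming.
\newblock Error detecting and error correcting codes.
\newblock {\em Bell System Tech. J.}, 29:147--160, 1950.

\bibitem[Hay02]{Hay}
M.~Hayashi.
\newblock Optimal sequence of quantum measurements in the sense of Stein's lemma in quantum hypothesis testing.
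\newblock {\em J. Phys. A}, 35:10759--10773, 2002.

\bibitem[Lov79]{Lov}
L.~Lov\'asz.
\newblock On the Shannon capacity of a graph.
\newblock {\em IEEE Trans. Inform. Theory}, 25:1--7, 1979.

\bibitem[PT18]{PT}
J.~Pach and I.~Tomon.
\newblock On the chromatic number of disjointness graphs of curves.
\newblock arXiv:1811.09158, 2018.

\bibitem[Zha20]{Zhao}
A.~Zhao, A.~Tranter, W.~M. Kirby, S.~F. Ung, A.~Miyake, and P.~J. Love.
\newblock Measurement reduction in variational quantum algorithms.
\newblock {\em Phys. Rev. A}, 101:062322, 2020.

\end{thebibliography}

\end{document}
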